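# A short local proof of the Hrushovski–Kazhdan matching theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrushovski and Kazhdan proved that the motivic Fourier transform preserves the matching of test functions on two cyclic division algebras of prime degree over a field of Laurent series. Their proof is global. We give an elementary local proof, valid in every characteristic. It also shows that the only class that has to be inverted is that of the affine line.

## 1. Introduction

### The theorem

Let $\mathfrak l/\mathfrak f$ be a cyclic field extension of prime degree $n$, and let $\sigma,\dot\sigma$ be distinct generators of its Galois group. Thus $n$ is odd. The characteristic is arbitrary and may equal $2$ or $n$.

Call a field $k\supseteq\mathfrak f$ *admissible* if $L=\mathfrak l\otimes_{\mathfrak f}k$ is a field. For such $k$ put $F=k((t))$ and
$$D=\Big\{\sum_{i\gg-\infty}x_is^i : x_i\in L\Big\},\qquad sz=\sigma(z)s\ \ (z\in L),\qquad s^n=t .$$
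This is a division algebra of degree $n$ with centre $F$. Let $v$ be its valuation, with $v(s)=1$, and put $P^i=\{x:v(x)\ge i\}$. Define $\dot D,\dot s,\dot P^i$ in the same way from $\dot\sigma$.

Write the reduced characteristic polynomial of $x$ as $T^n+c_1(x)T^{n-1}+\dots+c_n(x)$, and put $c(x)=(c_i(x))\in F^n$. Elements $x\in D$ and $\dot x\in\dot D$ *match* if $c(x)=c(\dot x)$.

Let $K_e$ be the Grothendieck ring of exponential sums, with the class $\mathbb L$ of the affine line inverted and with formal additive character $\psi$. Hrushovski and Kazhdan [HK] also invert a family $Gr$ of classes, including those of all group varieties. They compare the values of functions in
$$K=K_e[Gr^{-1}]/(\epsilon_L),\qquad \epsilon_L=[\operatorname{Spec}\mathfrak l]/n .$$
The value of a function at a point over $k$ lies in the corresponding ring $K_k$.

A *test function* on $D$ is a motivic function $\phi$ on one of the affine spaces $P^{-M}/P^M$, extended by zero outside $P^{-M}$. Its integral is $\mathbb L^{-nM}\sum_{x\in P^{-M}/P^M}\phi(x)$. Let $r:F\to k$ be the constant term, and put
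$$\tau(x)=r(\operatorname{Trd}x)=\operatorname{Tr}_{L/k}(x_0),\qquad \mathcal F\phi(y)=\int_D\phi(x)\,\psi(\tau(xy))\,dx .$$
Test functions $\phi$ on $D$ and $\dot\phi$ on $\dot D$ *match* if, over every admissible $k$, they are conjugation invariant and $\phi(x)=\dot\phi(\dot x)$ in $K_k$ whenever $x$ and $\dot x$ match. Section 6 compares these conventions with those of [HK].

**Theorem.** *If $\phi$ and $\dot\phi$ match, then $\mathcal F\phi$ and $\mathcal F\dot\phi$ match. The same holds with $K$ replaced by $K^\flat$, the quotient of $K_e$ by the classes of exponential sums over varieties admitting an $\mathfrak f$-morphism to $\operatorname{Spec}\mathfrak l$.*

### Previous work

The first assertion is the main theorem of [HK], stated in its introduction. To my knowledge, the proof given there is the only one so far. It uses a motivic Poisson formula over $\mathfrak f(t)$, quantifier elimination for valued fields over a curve, and a theory of representable quotients. It then computes the rational points of adelic conjugacy classes in terms of generalized Jacobians, and divides by the resulting classes. A remark at the end of [HK, §2] notes that the proof becomes simpler in a coarser ring of quantified formulas, which gives a less precise statement.

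Over local fields, the numerical statement is closely related to the correspondence of Deligne, Kazhdan and Vignéras [DKV]. Waldspurger [W] and Kazhdan and Polishchuk [KP] proved much more general compatibilities between Fourier transforms and inner forms over $p$-adic fields. These proofs also use global arguments. Chen and Luo [ChL] give a local proof over $\mathbb R$.

### What is new

The proof below is local, and its tools are Taylor's formula for the determinant, orthogonality of characters, and the normal basis theorem. It divides only by powers of $\mathbb L$, which gives the new assertion about $K^\flat$.

The main idea is to expand an invariant function in additive characters of the characteristic polynomial. The theorem then reduces to comparing integrals
$$\int_B\psi\big(r(\lambda\cdot c(x))+\tau(xy)\big)\,dx,\qquad \lambda\in F^n,$$
over balls $B$. The gradient of the phase is $y$ minus a polynomial in $x$. The integral therefore concentrates near the commutative field $F[y]$, which is the same in both algebras. At most one quadratic sum remains, and a linear substitution identifies its two versions.

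Several ingredients are classical. Stationary phase and quadratic Gauss sums appear in character computations such as [CH, T], and stationary phase is the local tool in [KP]. Minimal elements, and the argument of Lemma 4(c), come from the theory of supercuspidal representations [C, BK]. Lemma 5 rests on a special case of the self-dual normal basis theorem [BL]. We prove everything we need from these sources.

## 2. Rules for motivic sums

We use only three formal properties of the coefficients.

**(S)** Motivic functions can be added, multiplied, pulled back, and summed along fibres. Sums are additive over constructible partitions, invariant under isomorphisms, and compatible with pullback. They satisfy Fubini's rule, and factors independent of the summation variable can be taken outside. The class $\mathbb L$ is invertible.

**(O)** We have $\psi(x+x')=\psi(x)\psi(x')$. For a linear form $\ell$ on a finite-dimensional space $V$, the sum $\sum_{x\in V}\psi(\ell(x))$ is $\mathbb L^{\dim V}$ if $\ell=0$, and is $0$ otherwise.

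**(P)** If two functions on a variety agree at all its points over all admissible extensions of the ground field, then their sums agree.

Rules (S) and (O) express the defining relations of the rings. For (P), note that a non-admissible field contains $\mathfrak l$, because $n$ is prime. Both coefficient rings vanish over such a field. So (P) only says that a sum is determined by the values of its summand. For $K$ this is built into the definition of the coefficient rings in [HK, §2]. For $K^\flat$, the finitely many relations expressing vanishing at a generic point spread out to an open set, and noetherian induction finishes the argument, as in [CLL, Lemma 1.1.8].

By (P), to compare two sums over the same variety we may fix a point of that variety, replacing $k$ by an admissible extension. We do this without changing notation.

## 3. Algebraic preliminaries

Fix an admissible $k$. Since the trace form of $L/k$ is nondegenerate,
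$$\tau(xP^i)=0\iff x\in P^{1-i}.\tag{1}$$

### The characteristic polynomial

Let $u^n=t$, and let $\Pi$ be the permutation matrix with $\Pi\operatorname{diag}(z_i)\Pi^{-1}=\operatorname{diag}(z_{i+1})$, where $i\in\mathbb Z/n$. The formulas
$$z\mapsto\operatorname{diag}(\sigma^iz),\qquad s\mapsto u\Pi\tag{2}$$
embed $D$ in $M_n(L((u)))$. The reduced characteristic polynomial becomes the ordinary one, and elements of $P^j$ have entries in $u^jL[[u]]$.

Write $c_i(x+w)=\sum_d c_i^{(d)}(x,w)$, where $c_i^{(d)}$ has degree $d$ in the entries of $w$ and degree $i-d$ in those of $x$. These polynomials have integer coefficients. For a fixed integer $a$, put
$$C^j=\{\gamma\in F^n: v(\gamma_i)\ge ia+j\text{ for all }i\}.$$
Homogeneity gives
$$c^{(d)}(x,w)\in C^{dj}\qquad(x\in P^a,\ w\in P^{a+j}).\tag{3}$$
It also shows that the class of $c^{(d)}(x,w)$ modulo $C^{dj+1}$ depends only on $x\bmod P^{a+1}$ and $w\bmod P^{a+j+1}$.

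Put $p_i(x)=x^{i-1}+c_1(x)x^{i-2}+\dots+c_{i-1}(x)$. The adjugate of $T-x$ is $\sum_{i=1}^n p_i(x)T^{n-i}$, so differentiating the determinant gives
$$c_i^{(1)}(x,w)=-\operatorname{Trd}(p_i(x)w).\tag{4}$$

Call $x\ne0$ *minimal* if its leading term $\alpha s^a$ is not central, that is, if $n\nmid a$ or $\alpha\notin k$.

**Lemma 1.** *Let $x$ be minimal of valuation $a$. In a sum $\sum_{i=0}^{n-1}\mu_ix^i$ with $\mu_i\in F$ not all zero, the leading terms of the summands of least valuation do not cancel. In particular $F[x]$ is a field of degree $n$. For $\lambda\in F^n$,*
$$v\Big(\sum_i\lambda_ip_i(x)\Big)=\min_i\big(v(\lambda_i)+(i-1)a\big).\tag{5}$$

*Proof.* If $n\nmid a$, the nonzero summands have distinct valuations modulo $n$. If $n\mid a$, the leading coefficient $\alpha$ generates $L$, so $1,\alpha,\dots,\alpha^{n-1}$ are independent over $k$. This proves the first claim.

For (5), the inequality $\ge$ follows from $v(c_l(x))\ge la$. Let $i$ be the largest index attaining the minimum. The coefficient of $x^{i-1}$ in the sum is $\lambda_i+\sum_{l>i}\lambda_lc_{l-i}(x)$, which has valuation $v(\lambda_i)$. Now apply the first claim. ∎

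For a noncentral monomial $\xi=\alpha s^a$, put
$$B=\xi+P^{a+1},\qquad \dot\xi=\alpha\dot s^a,\qquad \dot B=\dot\xi+\dot P^{a+1}.$$
All elements of $B$ are minimal, and $c(B)\subseteq c(\xi)+C^1$. The characteristic polynomial of $\xi$ is $T^n-N_{L/k}(\alpha)t^a$ if $n\nmid a$, and $\prod_i(T-\sigma^i(\alpha)t^{a/n})$ if $n\mid a$. In both cases
$$c(\xi)=c(\dot\xi).\tag{6}$$

**Lemma 2.** *The map $c:B\to c(\xi)+C^1$ has a section $\rho$ such that, for each $j\ge1$, $\rho(\gamma)\bmod P^{a+j}$ is a polynomial function of $\gamma\bmod C^j$. The same polynomials give a section over every admissible extension.*

*Proof.* For $j\ge1$ consider the linear map
$$Ls^{a+j}\to C^j/C^{j+1},\qquad w\mapsto c^{(1)}(\xi,w).$$
A nonzero linear form on the target can be written $\gamma\mapsto r(\lambda\cdot\gamma)$ with $\min_i(v(\lambda_i)+ia)=-j$. By (4), its pullback is $w\mapsto-\tau(\sum_i\lambda_ip_i(\xi)w)$. This is nonzero by (1), since $\sum_i\lambda_ip_i(\xi)$ has valuation $-a-j$ by (5). So the map is surjective. Choose a linear section $\rho_j$.

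Given $\gamma\in c(\xi)+C^1$, define
$$x^{[1]}=\xi,\qquad x^{[j+1]}=x^{[j]}+\rho_j\big(\gamma-c(x^{[j]})\big).$$
By (3) and induction, $c(x^{[j]})\equiv\gamma\bmod C^j$, and $x^{[j]}$ is a polynomial function of $\gamma\bmod C^j$. Put $\rho(\gamma)=\lim_j x^{[j]}$. ∎

### Matching elements

Call a matching pair $y,\dot y$ *aligned* if both are zero, or if their leading terms are $\beta s^b$ and $\beta\dot s^b$, where one of the following holds:

- **(R)** $n\nmid b$ and $\beta\in k^\times$ (the ramified case);
- **(U)** $n\mid b$ and $\beta\notin k$ (the unramified case).

An aligned pair remains aligned over admissible extensions.

We may rescale $s,\dot s$ by elements of $L^\times$ and $t$ by an element of $k^\times$, provided that the relations $s^n=t$ and $\dot s^n=t$ are kept. This is only a linear change of coordinates. It does not affect $v$, $c$, $r$, $\tau$ or any integral.

**Lemma 3.** *Let $y,\dot y$ match. After such a rescaling and a conjugation of $\dot y$, there is $f_0\in F$ such that $y-f_0,\ \dot y-f_0$ are aligned.*

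*Proof.* If $y\in F$, then $(\dot y-y)^n=0$, and we take $f_0=y$. Otherwise let $f_0$ be the sum of the terms of $y$ preceding its first noncentral term. Subtracting $f_0$ from both elements, we may assume that $y$ is minimal, say of valuation $b$. Its characteristic polynomial is irreducible, so $y\mapsto\dot y$ defines an isomorphism $F[y]\to F[\dot y]$. This preserves $v$, because $F$ is complete.

If $n\mid b$, it follows that the residues of $t^{-b/n}y$ and $t^{-b/n}\dot y$ are conjugate over $k$. Conjugating $\dot y$ by a power of $\dot s$ makes them equal.

If $n\nmid b$, choose $\pi\in F[y]$ of valuation $1$, with image $\dot\pi$. Take the leading terms of $\pi,\dot\pi$ as the new $s,\dot s$. Leading terms of elements of $F[y]$ now commute with $s$, so their coefficients lie in $k$. Hence there are $\beta,\kappa\in k^\times$ with
$$v(y-\beta\pi^b)>b,\qquad v(\pi^n-\kappa t)>n .$$
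The same inequalities hold for $\dot y,\dot\pi$. So $s^n=\kappa t$ and $\dot s^n=\kappa t$, and the pair is aligned once we take $\kappa t$ as the new $t$. ∎

**Lemma 4.** *Let $y,\dot y$ be aligned and nonzero. Put $E=F[y]$, and let $e\mapsto\dot e$ be the $F$-isomorphism onto $\dot E=F[\dot y]$ sending $y$ to $\dot y$.*

*(a) This isomorphism preserves $c$, valuations and leading coefficients.*

*(b) The leading terms of elements of $E^\times$ are the nonzero $zs^d$ with $z\in k$ in case (R), and those with $n\mid d$ in case (U).*

*(c) If $x\in D$ and $[x,y]\in P^{i+b}$, then $x\in E+P^i$.*

*Proof.* (a) The reduced characteristic polynomial of $e$ is its characteristic polynomial in $E/F$. By Lemma 1, the leading term of $\sum_{i<n}\mu_iy^i$ is computed from the $\mu_i$ and the monomials $(\beta s^b)^i=\beta^is^{bi}$. This computation does not involve $\sigma$.

(b) The listed monomials are exactly those commuting with $\beta s^b$, so every leading term is among them. All of them occur: in case (R) the elements $t^ly^i$ realize every valuation, and in case (U) the powers of $\beta$ span $L$.

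(c) If $v(x)<i$, the leading term of $x$ commutes with $\beta s^b$. By (b), we can remove it by subtracting an element of $E$, which leaves $[x,y]$ unchanged. Repeat until $v(x)\ge i$. ∎

### Exchanging the two generators

**Lemma 5.** *There is a $k$-linear automorphism $\iota$ of $L$ such that, for all $z\in L$ and all $d$,*
$$\operatorname{Tr}(\iota z)=\operatorname{Tr}(z),\qquad \operatorname{Tr}\big(\iota z\cdot\dot\sigma^d(\iota z)\big)=\operatorname{Tr}\big(z\cdot\sigma^dz\big).$$

*Proof.* We construct a self-dual normal basis by the usual resolvent argument. In $L[X]/(X^n-1)$, let $\sigma$ act on coefficients, and let a bar denote $X\mapsto X^{-1}$. The solutions of $\sigma R=XR$ are the elements $R_\theta=\sum_i\sigma^i(\theta)X^{-i}$ with $\theta\in L$. If $\theta$ generates a normal basis, then $R_\theta$ is a unit, because the matrix $(\sigma^{i-j}\theta)$ is invertible.

Take such a unit $R$ and put $U=(R/\bar R)^{(n+1)/2}$. Then $\sigma U=X^{n+1}U=XU$ and $U\bar U=1$. So $U=R_\theta$ for some $\theta$, and the equation $U\bar U=1$ says that the conjugates of $\theta$ are orthonormal for the trace form.

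Define $\iota(\sigma^i\theta)=\dot\sigma^i\theta$. This permutes an orthonormal basis whose members all have the same trace, and it satisfies $\iota\sigma=\dot\sigma\iota$. Both identities follow. ∎

## 4. Stationary phase

**Proposition.** *Let $\xi=\alpha s^a$ be noncentral, let $y,\dot y$ be aligned, and let $\lambda\in F^n$. Put*
$$S(x)=r(\lambda\cdot c(x))+\tau(xy),$$
*and define $\dot S$ on $\dot D$ using $\lambda$ and $\dot y$. Then*
$$\int_B\psi(S(x))\,dx=\int_{\dot B}\psi(\dot S(x))\,dx .$$

*Proof.* Let $m\ge0$ be the least integer such that
$$v(y)\ge-a-m\quad\text{and}\quad v(\lambda_i)\ge-ia-m\ \text{ for all } i .$$
It is the same on both sides, and $\lambda\cdot C^j\subseteq P^{j-m}$.

Suppose first that $m=0$. Then $S$ is constant on $B$, and $\dot S$ is constant on $\dot B$. If $v(y)>-a$, then $\tau(\xi y)=0$. If $v(y)=-a$, then $\tau(\xi y)=\operatorname{Tr}(\alpha\,\sigma^a\beta)=\operatorname{Tr}(\alpha\beta)$ by alignment. The same holds in $\dot D$, so (6) gives $S(\xi)=\dot S(\dot\xi)$, as required.

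Now let $m>0$, and put
$$h=\lceil m/2\rceil,\qquad G(x)=y-\sum_i\lambda_ip_i(x),\qquad J(x)=\int_{P^{a+h}}\psi(S(x+w))\,dw .$$
The integral over $B$ is the sum of $J$ over $B/P^{a+h}$. Call $x\in B$ *critical* if $G(x)\in P^{h-a-m}$. Since $p_i$ is homogeneous of degree $i-1$, changing $x$ by an element of $P^{a+h}$ changes $p_i(x)$ by an element of $P^{(i-1)a+h}$. So being critical depends only on $x\bmod P^{a+h}$.

**Step 1. Only critical points contribute.** Put $j=m+1-h$, so that $j\ge h$ and $2j>m$. By (3) and (4),
$$S(x+w)=S(x)+\tau(G(x)w)\qquad(x\in B,\ w\in P^{a+j}).$$
By (1), the last term is a nonzero linear form in $w$ unless $x$ is critical. So by (O), a noncritical coset of $P^{a+j}$ contributes zero. Summing over these cosets gives $J(x)=0$ for every noncritical $x$.

**Step 2. Critical points lie near $F[y]$.** If $v(y)>-a-m$, then the minimality of $m$ and (5) give $v(G(x))=-a-m$ for all $x\in B$. There are then no critical points on either side, and both integrals vanish.

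So assume $b=v(y)=-a-m$, and use the notation of Lemma 4. Since $x$ commutes with each $p_i(x)$, a critical $x$ satisfies
$$[x,y]=[x,G(x)]\in P^{h-m}=P^{(a+h)+b}.$$
By Lemma 4(c), $x\in E+P^{a+h}$. Hence the integral is the sum of $J$ over the image $W$ of $B\cap E$ in $B/P^{a+h}$.

The set $W$ is an affine subspace, possibly empty. Its formation commutes with admissible extensions: by Lemma 1, $E\cap P^a$ is topologically spanned over $k$ by those $t^ly^i$ with $0\le i<n$ that have valuation at least $a$.

By Lemma 4(a), the map $e\mapsto\dot e$ induces an affine isomorphism $W\to\dot W$. It satisfies $S(e)=\dot S(\dot e)$ and sends $G(e)\in E$ to $\dot G(\dot e)$. In particular, $e$ is critical exactly when $\dot e$ is. By (P), it remains to prove $J(e)=\dot J(\dot e)$ for critical $e\in B\cap E$.

**Step 3. The contributions agree.** Since $3h>m$, for $w\in P^{a+h}$ we have
$$S(e+w)-S(e)=\tau(G(e)w)+r\big(\lambda\cdot c^{(2)}(e,w)\big).\tag{7}$$
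The arguments of $\tau$ and $r$ have valuation at least $2h-m$. If $m$ is odd, (7) therefore vanishes in both algebras, and we are done.

If $m=2h$, then (7) depends on $w$ only through the coefficient $z\in L$ of $s^{a+h}$. It equals
$$q(z)=\tau\big(G(e)\,zs^{a+h}\big)+r\big(\lambda\cdot c^{(2)}(\xi,zs^{a+h})\big).$$
We must show that $\sum_{z\in L}\psi(q(z))=\sum_{z\in L}\psi(\dot q(z))$.

*Case (U).* Here $n$ divides $a=v(e)$ and $b$. So it divides $2h=-a-b$, and hence $h$. By Lemma 4(b), each nonzero $zs^{a+h}$ is the leading term of some $w\in E$. Then $\dot w$ has leading term $z\dot s^{a+h}$, and
$$q(z)=S(e+w)-S(e)=\dot S(\dot e+\dot w)-\dot S(\dot e)=\dot q(z).$$
The two sums agree term by term.

*Case (R).* By Lemma 4, the leading coefficient $\alpha$ of $e$ lies in $k$. So does the coefficient $g$ of $s^{-a-h}$ in $G(e)\in E\cap P^{-a-h}$, and $g$ is the same on both sides. The first term of $q$ is thus $g\operatorname{Tr}(z)$.

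In the matrix model (2), the elements $\xi$ and $zs^{a+h}$ are
$$\alpha u^a\Pi^a\qquad\text{and}\qquad u^{a+h}\operatorname{diag}(z_i)\,\Pi^{a+h},\qquad z_i=\sigma^iz .$$
Regard the $z_i$ as indeterminates. The second term of $q$ is then a quadratic form in the $z_i$ with coefficients in $k$, whose definition does not involve $\sigma$. Conjugation by $\Pi$ shows that this form is invariant under cyclic shifts of the variables. As $n$ is odd, the shifts act freely on monomials of degree two. The form is therefore a linear combination of the sums $\sum_iz_iz_{i+d}$. Consequently
$$q(z)=g\operatorname{Tr}(z)+\sum_d\mu_d\operatorname{Tr}(z\,\sigma^dz),\qquad 
\dot q(z)=g\operatorname{Tr}(z)+\sum_d\mu_d\operatorname{Tr}(z\,\dot\sigma^dz),$$
with the same $\mu_d\in k$. Lemma 5 gives $\dot q\circ\iota=q$, so the sums agree. ∎

## 5. Proof of the theorem

Conjugation by an element of $D^\times$ is a linear automorphism of each $P^{-M}/P^M$ and preserves $\tau$. Hence $\mathcal F\phi$ is conjugation invariant, and so is $\mathcal F\dot\phi$.

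Let $y,\dot y$ match over an admissible $k$. By Lemma 3, we may assume that $y-f_0,\ \dot y-f_0$ are aligned for some $f_0\in F$. Choose $M$ so large that the integrands defining $\mathcal F\phi(y)$ and $\mathcal F\dot\phi(\dot y)$ are functions on $P^{-M}/P^M$ and $\dot P^{-M}/\dot P^M$.

**Reduction to a ball.** Partition $P^{-M}/P^M$ according to the position of the first noncentral term.

One piece consists of the points all of whose terms are central. It contributes equally on both sides, because for $f\in F$ we have $\phi(f)=\dot\phi(f)$ and $\tau(fy)=-r(fc_1(y))=\tau(f\dot y)$.

Every other point is uniquely of the form $f+\alpha s^a+w$. Here $-M\le a<M$, the element $f$ is a sum of central terms of valuation in $[-M,a)$, the term $\xi=\alpha s^a$ is noncentral, and $w\in P^{a+1}/P^M$. For each $a$, the pair $(f,\alpha)$ ranges over the same variety for $D$ as for $\dot D$. By (P), we may fix $a,f,\alpha$. Since $\tau(fy)=\tau(f\dot y)$, it suffices to prove
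$$\int_B\phi(f+x)\,\psi(\tau(xy))\,dx=\int_{\dot B}\dot\phi(f+x)\,\psi(\tau(x\dot y))\,dx.\tag{8}$$

**Descent to characteristic polynomials.** Let $\rho,\dot\rho$ be the sections given by Lemma 2 for $B,\dot B$. By (6), they have the same domain. The formula
$$\Phi(\gamma)=\dot\phi\big(f+\dot\rho(\gamma)\big)$$
defines a motivic function on the finite-dimensional affine space $\Gamma=(c(\xi)+C^1)/C^{M-a}$. For $x\in B$ and $\dot x\in\dot B$ over any admissible extension, the matching of $\phi$ and $\dot\phi$ gives
$$\phi(f+x)=\Phi(c(x)),\qquad \dot\phi(f+\dot x)=\phi\big(f+\rho(c(\dot x))\big)=\Phi(c(\dot x)).$$

**Expansion in characters.** Choose a finite-dimensional $k$-subspace $\Lambda\subset F^n$ which the pairing $r(\lambda\cdot\gamma)$ identifies with the dual of $C^1/C^{M-a}$. By (O) and (P), Fourier inversion holds on $\Gamma$:
$$\Phi(\gamma)=\sum_{\lambda\in\Lambda}\Psi(\lambda)\,\psi(r(\lambda\cdot\gamma)),\qquad 
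\Psi(\lambda)=\mathbb L^{-\dim\Lambda}\sum_{\gamma'\in\Gamma}\Phi(\gamma')\,\psi(-r(\lambda\cdot\gamma')).$$
The left side of (8) is therefore
$$\sum_{\lambda\in\Lambda}\Psi(\lambda)\int_B\psi\big(r(\lambda\cdot c(x))+\tau(xy)\big)\,dx .$$
The right side is the same expression with $\dot B,\dot y$ in place of $B,y$, and with the same $\Psi$.

By (P), we may fix $\lambda$. Since $\tau(xf_0)=-r(f_0c_1(x))$, the phases are unchanged if we replace $y,\dot y,\lambda_1$ by $y-f_0,\ \dot y-f_0,\ \lambda_1-f_0$. The Proposition now shows that the two inner integrals are equal. This proves (8).

Only (S), (O) and (P) were used, so the theorem holds for both $K$ and $K^\flat$. ∎

## 6. Comparison with the conventions of [HK]

*Matching elements.* In [HK, §8], $x$ and $\dot x$ match at $t=0$ if $(D,x)$ and $(\dot D,\dot x)$ become isomorphic when the constants are extended to an algebraically closed field. This is equivalent to $c(x)=c(\dot x)$. Indeed, the extension splits both algebras. Each element of $D$ or $\dot D$ is central or has minimal polynomial of degree $n$, so its characteristic polynomial determines its rational canonical form.

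*The character.* In [HK], $r$ may be any nonzero continuous linear form on $F$, and the transform is normalized by a power of $\mathbb L$ that is the same for both algebras. Every such form is $f\mapsto r(\omega f)$ for some $\omega\in F^\times$. This replaces $y,\dot y$ by the matching pair $\omega y,\omega\dot y$, so the theorem covers all these choices.

*Henselian points.* One may state the hypothesis using only points over the henselization of $k(t)$ at $t=0$. The two versions are equivalent. By Greenberg's theorem [G], a solution in $k[[t]]$ of a polynomial system over $k[t]$ can be approximated to any order by solutions in the henselization of $k[t]_{(t)}$. Apply this, after scaling by a power of $t$, to the equations $c(x)=c(\dot x)$, and use the local constancy of test functions. Conjugation invariance extends to the completion by density.
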